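\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\NSP}{\mathrm{NSP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A Gram--Schmidt proof of NSP]{A Gram--Schmidt proof of the Null-Space Property over the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Null-Space Property; $\ell_1$-minimization; Random subspaces; Gaussian matrices}

\begin{document}

\begin{abstract}
The Null-Space Property (NSP) decides whether $\ell_1$-minimization recovers all sparse vectors. Aza\"is, De Castro and Mourareau used the Rice method to bound explicitly the probability that a uniformly random subspace fails to have it.

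We give a short elementary proof of their bound, for all values of the parameters. It consists of one first-order optimality condition and one Gram--Schmidt orthogonalization of Gaussian vectors. The proof also divides each term of the bound by a binomial coefficient. As a consequence, their asymptotic criterion for NSP holds with no restriction on the undersampling ratio.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Null-Space Property}
Suppose that a vector $\beta^\star\in\R^p$ is observed through $X\beta^\star$, where $X$ is an $n\times p$ matrix and $n<p$. A standard estimate of $\beta^\star$ is a solution of $X\beta=X\beta^\star$ with least $\ell_1$ norm. Its success depends on the following property of the kernel of $X$. We write $\gamma_S$ for the restriction of a vector $\gamma$ to a set $S$ of coordinates.

\begin{definition}[Null-Space Property of order $s$ and dilatation $C$]
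For $0<s<p$ and $C\geq1$, a subspace $G\subset\R^p$ has $\NSP(s,C)$ if
\[
C\|\gamma_S\|_1\leq\|\gamma_{S^c}\|_1\qquad\text{whenever }\gamma\in G\text{ and }|S|\leq s .
\]
\end{definition}

\noindent
Every vector with at most $s$ nonzero entries is the unique minimizer of its own problem exactly when $\ker X$ has $\NSP(s,C)$ for some $C>1$, and $C$ then controls the stability of the recovery \cite{CDD}. When $X$ has i.i.d.\ centered Gaussian entries, its kernel $G(n,p)$ is uniformly distributed on the Grassmannian of subspaces of dimension $m=p-n$. We study
\[
\Pi:=\P\big[G(n,p)\text{ does not have }\NSP(s,C)\big].
\]

\subsection{Contribution}
The main theorem of Aza\"is, De Castro and Mourareau \cite[Theorem 4]{ADM} is an explicit non-asymptotic bound on $\Pi$. We give a simpler proof of it, in the slightly stronger form of Theorem~\ref{thm:main} below. Their asymptotic criterion \cite[Theorem 2]{ADM} then follows from the binomial formula and Stirling's formula.

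\begin{theorem}\label{thm:asym}
Let $C\geq1$ and $\rho,\delta\in(0,1)$, and take $s=\lfloor\rho n\rfloor$ and $p=\lfloor n/\delta\rfloor$. If
\begin{align*}
\Phi:={}&\rho\log\left(\sqrt{\frac{\pi}{2eC^2}}\,\frac{(1-\rho)^2}{\rho^2}\right)
+\log\left(Ce\,\frac{\sqrt{\rho(1-\delta)(1+(C^2-1)\rho)}}{(1-\rho)(1+(2C^2-1)\rho)\sqrt\delta}\right)\\
&+\frac1\delta\log\left(\sqrt{\frac{2}{e\pi}}\,\frac{1+(2C^2-1)\rho}{(1-\rho)\sqrt{\delta(1-\delta)(1+(C^2-1)\rho)}}\right)\leq0,
\end{align*}
then $\Pi\to0$ exponentially fast as $n\to\infty$.
\end{theorem}

\begin{remark}
The statement in \cite{ADM} also assumes $\delta\geq(1+\pi/2)^{-1}$. We do not need this hypothesis.
\end{remark}

\subsection{Direct proofs of NSP}

\subsubsection{Grassmann angles}
Donoho \cite{Do} and Donoho and Tanner \cite{DT} obtained thresholds for $C=1$ from the integral geometry of polytopes, and Xu and Hassibi \cite{XH} treated $C\geq1$. These thresholds are defined implicitly, and we do not try to improve them. Their sums over faces of products of two angles, which rely on work of McMullen \cite{Mc}, have the same shape as the sum in Section~\ref{sec:sum}.

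\subsubsection{Gaussian widths}
Rudelson and Vershynin \cite{RV} and Stojnic \cite{St} start from Gordon's escape theorem; see \cite[Section 15.2.1]{BSS} for a recent account. Once that theorem and Gaussian concentration are granted, this is a quick way to show that $n$ of order $s\log(ep/s)$ suffices. It produces different bounds, and we know of no derivation of Theorem~\ref{thm:main} from it.

\subsubsection{The Rice method}
The closest work is \cite{ADM}, which contains the only earlier proof of the explicit bound that we know. It counts the positive local maxima of a non-smooth process on the sphere. This requires the Kac--Rice formula on random subspheres, a spherical Hessian, the exclusion of maxima at ties between order statistics, and Anderson's inequality. None of these is used here.

We do keep three ideas from \cite{ADM}: sorting maximizers by their vanishing coordinates, comparing a zonotope with a box, and estimating a Gaussian probability by the volume of an $\ell_1$ ball. Everything we use from them is proved below.

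\subsubsection{Optimality conditions}
Combining first-order conditions with Gaussian independence is a familiar way to study the recovery of one fixed vector, see for instance \cite{Wa,AR}. We apply it to a worst vector of the kernel. The Gaussian parametrization of the kernel appears in \cite{SXH}, and the law of the Gram--Schmidt coefficients of Gaussian vectors goes back to Bartlett \cite{Ba}.

\subsection{Outline of the paper}
Section~\ref{sec:bound} states the explicit bound. It is proved in Section~\ref{sec:proof}, with one elementary integral left to the appendix. Section~\ref{sec:asym} deduces Theorem~\ref{thm:asym}.

\section{Gram--Schmidt bound for NSP with dilatation $C\geq1$}\label{sec:bound}
We maximize the violation of NSP minus a quadratic penalty. Once the signs and the zeros of a maximizer are prescribed, it is given by a formula: it is the orthogonal projection of one Gaussian vector away from $k$ others. Its law can therefore be written down directly, and a finite union bound finishes the proof.

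\subsection{An explicit sufficient condition}
Let $N$ be a standard Gaussian variable, and let $\chi_\ell$ be the norm of an independent standard Gaussian vector in $\R^\ell$. For $0\leq k\leq m-1$ and $\ell>s$, put
\begin{gather*}
\tilde p_k:=(C^2-1)s+p-k,\qquad
\mathbf Q_k:=\prod_{i=m-k+1}^{m}\P\big[\sqrt{\tilde p_k}\,|N|\leq\chi_i\big],\\
\psi_\ell(C):=\binom{\ell}{s}\Big(\frac{4C^2s}{\pi}\Big)^{\frac{\ell-s}{2}}\frac{\Gamma(\ell/2)}{\Gamma(s/2)\,(\ell-s)!}.
\end{gather*}
Thus $\mathbf Q_k$ is the probability that an $\mathcal N(0,\tilde p_kI_k)$ vector lies in a centered box with independent half-sides $\chi_m,\dots,\chi_{m-k+1}$. This is the quantity $\mathbf Q(k,\tilde p_{C,k},m)$ of \cite{ADM}.

\begin{theorem}[Explicit bound]\label{thm:main}
Let $0<s<n<p$, $m=p-n$ and $C\geq1$, and set
\[
B_k:=\sqrt\pi\binom pk\Big(\frac{C^2s}{\tilde p_k}\Big)^{\frac{m-1-k}{2}}
\frac{\Gamma\big(\frac{2p-2k-n-1}{2}\big)}{\Gamma\big(\frac{p-k}{2}\big)\Gamma\big(\frac{m-k}{2}\big)}\,\psi_{p-k}(C)\,\mathbf Q_k .
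\]
Then
\[
\Pi\leq\sum_{k=0}^{m-1}\binom{p+m-s-2k-1}{m-k-1}^{-1}B_k\leq\sum_{k=0}^{m-1}B_k .
\]
\end{theorem}

\noindent
The last sum is the bound of \cite[Theorem 4]{ADM}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Model and notation}
Let $Z$ be a $p\times m$ standard Gaussian matrix with rows $g_1,\dots,g_p\in\R^m$. Its range is an $m$-dimensional subspace with a rotation invariant law, so we may take $G(n,p)=\{Zy:y\in\R^m\}$. Almost surely, any $m$ of the $g_i$ are linearly independent. We write $\|\cdot\|$ for the Euclidean norm, and $a_+^q$ for $a^q\mathbf 1_{a>0}$, also when $q=0$.

A \emph{pattern} is a partition $(S,T,A)$ of $\{1,\dots,p\}$ with $|S|=s$ and $k:=|A|\leq m-1$, together with a vector $b\in\R^J$, where $J:=S\cup T$, whose entries are $\pm C$ on $S$ and $\pm1$ on $T$. We denote the pattern by $b$ and set
\[
j:=m-k,\qquad d:=|T|=p-k-s .
\]
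Note that $\|b\|^2=\tilde p_k$. Let $Z_J$ be the matrix with rows $(g_i)_{i\in J}$, and define
\[
\xi:=\sum_{i\in J}b_ig_i,\qquad
t:=\text{the orthogonal projection of $\xi$ onto }\{g_i:i\in A\}^\perp .
\]
Let $E_b$ be the event that both of the following hold:
\begin{enumerate}
\item[(a)] $\xi-t=\sum_{i\in A}a_ig_i$ with all $|a_i|\leq1$;
\item[(b)] $Z_Jt$ lies in the orthant $O_b:=\{z\in\R^J: b_iz_i\geq0\text{ on }S,\ b_iz_i\leq0\text{ on }T\}$.
\end{enumerate}

\subsection{The optimality condition}

\begin{lemma}\label{lem:opt}
Almost surely, if $\NSP(s,C)$ fails, then $E_b$ occurs for some pattern $b$.
\end{lemma}

\begin{proof}
If NSP fails, there is a set $S$, which we may enlarge to size $s$, such that
\[
f(y):=C\sum_{i\in S}|\ip{g_i}{y}|-\sum_{i\notin S}|\ip{g_i}{y}|
\]
is positive somewhere. Since $f$ is continuous and positively homogeneous, the function $f(y)-\|y\|^2/2$ attains a positive maximum at some $y\neq0$. Let $A:=\{i\notin S:\ip{g_i}{y}=0\}$, so that $|A|\leq m-1$. Let $T$ contain the remaining indices, and choose the signs of $b$ so that $Z_Jy\in O_b$.

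For small $h$, the numbers $\ip{g_i}{y+h}$ with $i\in T$ keep their signs. For $i\in S$ we have $C|\ip{g_i}{y+h}|\geq b_i\ip{g_i}{y+h}$, with equality at $h=0$. These facts and the maximality of $y$ give
\[
\ip{\xi}{h}-\sum_{i\in A}|\ip{g_i}{h}|\leq f(y+h)-f(y)\leq\ip{y}{h}+\tfrac12\|h\|^2 .
\]
Replacing $h$ by $\varepsilon h$ and letting $\varepsilon\downarrow0$, we get $\ip{\xi-y}{h}\leq\sum_{i\in A}|\ip{g_i}{h}|$ for all $h\in\R^m$. The right side is the support function of the compact convex set $\{\sum_{i\in A}a_ig_i:|a_i|\leq1\}$, so $\xi-y$ belongs to this set. Since $y\perp g_i$ for $i\in A$, it follows that $y=t$. Hence (a) and (b) hold.
\end{proof}

\subsection{Probability of one pattern}

\begin{lemma}\label{lem:one}
Let $W$ be a standard Gaussian vector in $\R^J$. Then
\[
\P(E_b)\leq\frac{2\sqrt\pi\,\mathbf Q_k}{(2\tilde p_k)^{\frac{j-1}2}\,\Gamma(j/2)}\;
\E\big[\ip{b}{W}_+^{j-1}\,\mathbf 1_{W\in O_b}\big].
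\]
\end{lemma}

\begin{proof}
Relabel so that $A=\{1,\dots,k\}$, and write $g_A=(g_1,\dots,g_k)$. Split each column of $Z_J$ along $u:=b/\|b\|$ and $u^\perp$:
\[
Z_J=uw^{\top}+Z',\qquad w=\xi/\|b\| .
\]
Then $w$ is standard Gaussian in $\R^m$, the columns of $Z'$ are independent standard Gaussian vectors of $u^\perp$, and $g_A$, $w$, $Z'$ are independent. The Gram--Schmidt process applied to $g_1,\dots,g_k,w$ gives orthonormal vectors $e_1,\dots,e_k,\theta$. Write
\[
r_i:=\ip{g_i}{e_i},\qquad w=\eta_1e_1+\dots+\eta_ke_k+r\theta .
\]
By rotation invariance, the $r_i$ are independent and $r_i\sim\chi_{m-i+1}$. Given $g_A$, the variables $\eta_1,\dots,\eta_k,r$ are independent, with $\eta_i\sim N$ and $r\sim\chi_j$. Given $(g_A,w)$, the vector $Z'\theta$ is standard Gaussian in $u^\perp$. Hence $g_A$, $\eta$, $r$ and $Z'\theta$ are independent. As we now check, (a) depends only on the first two and (b) only on the last two.

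\emph{Condition} (a). The coefficients $a_i$ of $\xi-t$ solve the triangular system
\[
\|b\|\,\eta_i=a_ir_i+\sum_{i'>i}a_{i'}\ip{g_{i'}}{e_i},\qquad1\leq i\leq k .
\]
Given $g_A$ and $\eta_{i+1},\dots,\eta_k$, the constraint $|a_i|\leq1$ thus confines $\eta_i$ to an interval of length $2r_i/\|b\|$. Among intervals of a given length, the centered one has the largest Gaussian measure. Integrating over $\eta_1,\dots,\eta_k$ in this order, and then over the independent $r_i$, shows that (a) has probability at most $\mathbf Q_k$.

\emph{Condition} (b). Since $t=\|b\|r\theta$, it says that $Z_J\theta=ru+Z'\theta$ lies in $O_b$. This vector is like $W$, except that its coordinate along $u$ has law $\chi_j$. The density of $\chi_j$ at $a$ is $\kappa a_+^{j-1}$ times that of $N$, where $\kappa=2\sqrt\pi\,2^{-\frac{j-1}2}/\Gamma(j/2)$. So (b) has probability $\kappa\,\E[\ip{u}{W}_+^{j-1}\mathbf 1_{W\in O_b}]$. Multiplying the two probabilities proves the lemma.
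\end{proof}

\subsection{Probability of failure}\label{sec:sum}
Fix $(S,T,A)$ and let the signs of $b$ vary. The orthants $O_b$ tile $\R^J$ up to a null set, and $\ip{b}{W}=C\|W_S\|_1-\|W_T\|_1$ when $W\in O_b$. Also $E_{-b}=E_b$, so a union bound needs only half of the sum over $b$. There are $\binom pk\binom{p-k}s$ partitions with $|A|=k$. Lemmas~\ref{lem:opt} and~\ref{lem:one} therefore give
\[
\Pi\leq\sum_{k=0}^{m-1}\binom pk\binom{p-k}{s}\frac{\sqrt\pi\,\mathbf Q_k}{(2\tilde p_k)^{\frac{j-1}2}\,\Gamma(j/2)}\;
\E\big[(C\|W_S\|_1-\|W_T\|_1)_+^{j-1}\big].
\]
By Lemma~\ref{lem:moment} in the appendix and the identity $s+d=n+j$, the $k$th term is at most
\begin{equation}\label{eq:term}
\sqrt\pi\,\frac{p!}{k!\,s!\,d!}\Big(\frac{C^2s}{\tilde p_k}\Big)^{\frac{j-1}2}\Big(\frac{4C^2s}{\pi}\Big)^{\frac d2}
\frac{(j-1)!}{(d+j-1)!}\,\frac{\Gamma\big(\frac{n+2j-1}2\big)}{\Gamma(j/2)\,\Gamma(s/2)}\,\mathbf Q_k .
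\end{equation}
Since $n+2j-1=2p-2k-n-1$, this is exactly $B_k/\binom{d+j-1}{j-1}$. Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:asym}}\label{sec:asym}

\subsection{A closed bound on the sum}
The density of $N$ is at most $(2\pi)^{-1/2}$, and $\E\chi_i=\sqrt2\,\Gamma(\frac{i+1}2)/\Gamma(\frac i2)$. Hence
\[
\mathbf Q_k\leq\prod_{i=j+1}^m\sqrt{\frac{2}{\pi\tilde p_k}}\,\E\chi_i
=\Big(\frac{4}{\pi\tilde p_k}\Big)^{\frac k2}\frac{\Gamma(\frac{m+1}2)}{\Gamma(\frac{j+1}2)} .
\]
Put $\nu:=n-s$ and $v:=C^2s+\nu$, so that $d=\nu+j$ and $\tilde p_k\geq v$. By the duplication formula $\Gamma(\frac j2)\Gamma(\frac{j+1}2)=2^{1-j}\sqrt\pi\,(j-1)!$, the term \eqref{eq:term} is at most
\[
R_j:=\frac{p!\,\Gamma(\frac{m+1}2)\,(4/\pi)^{\frac{p-s}2}(C^2s)^{\frac{\nu+1}2}}{s!\,\Gamma(s/2)\,v^{\frac{m-1}2}}
\cdot\frac{(2C^2s)^{j-1}\,\Gamma(\frac{n+2j-1}2)}{(m-j)!\,(\nu+j)!\,(\nu+2j-1)!} .
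\]
For $1\leq j<m$, the inequalities $\frac{n+2j-1}{\nu+2j}\leq\frac n\nu$ and $(\nu+j)^2\geq4\nu j$ give
\[
\frac{R_{j+1}}{R_j}=\frac{C^2s\,(m-j)(n+2j-1)}{(\nu+j+1)(\nu+2j)(\nu+2j+1)}
\leq\frac{m-j}{j}\cdot\frac{C^2sn}{4\nu^2} .
\]
By the binomial formula, for all $0<s<n<p$,
\begin{equation}\label{eq:closed}
\Pi\leq\sum_{j=1}^mR_j\leq R_1\Big(1+\frac{C^2sn}{4\nu^2}\Big)^{m-1}.
\end{equation}

\subsection{The exponent}
Let $s=\lfloor\rho n\rfloor$ and $p=\lfloor n/\delta\rfloor$, so that $0<s<n<p$ for large $n$. Set
\[
x:=\frac{C^2\rho}{1-\rho},\qquad\mu:=\frac{1-\delta}{\delta},\qquad
H:=-\rho\log\rho-(1-\rho)\log(1-\rho).
\]
Then $1+(C^2-1)\rho=(1-\rho)(1+x)$ and $1+(2C^2-1)\rho=(1-\rho)(1+2x)$. Collecting terms in the definition of $\Phi$ gives
\begin{equation}\label{eq:Phi}
\Phi=\log\frac1\delta+\frac32H+\frac{1-\rho}2\log\frac{2ex}{\pi}
+\frac\mu2\log\frac{2(1+2x)^2}{e\pi\,\delta(1-\delta)(1-\rho)(1+x)} .
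\end{equation}
If $\rho\geq1/2$, then $x\geq1$ and the last fraction is at least $16/(e\pi)>1$, so all four terms are positive. The hypothesis $\Phi\leq0$ therefore forces $\rho<1/2$.

Stirling's formula gives
\[
\log R_1=\log\left[\frac{p^p\,n^{n/2}}{s^{3s/2}\,\nu^{2\nu}}\Big(\frac{2eC^2s}{\pi}\Big)^{\frac\nu2}\Big(\frac{2}{e\pi mv}\Big)^{\frac m2}\right]+O(\log n).
\]
Since $m/n\to\mu$ and $v/n\to(1-\rho)(1+x)$, comparison with \eqref{eq:Phi} shows that $\frac1n\log R_1\to\Phi-\mu\log(1+2x)$. Moreover $\frac{C^2sn}{4\nu^2}\to\frac{x}{4(1-\rho)}\leq\frac x2$. We conclude from \eqref{eq:closed} that
\[
\limsup_{n\to\infty}\frac1n\log\Pi\leq\Phi-\mu\log\frac{1+2x}{1+x/2}<0 ,
\]
which proves Theorem~\ref{thm:asym}. \qed

\appendix
\section{A Gaussian moment}

\begin{lemma}\label{lem:moment}
Let $W_S\in\R^s$ and $W_T\in\R^d$ be independent standard Gaussian vectors. For every integer $j\geq1$,
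\[
\E\big[(C\|W_S\|_1-\|W_T\|_1)_+^{j-1}\big]\leq
\Big(\frac2\pi\Big)^{\frac d2}\frac{(j-1)!}{(d+j-1)!}\,(2C^2s)^{\frac{d+j-1}2}\,\frac{\Gamma\big(\frac{s+d+j-1}2\big)}{\Gamma(s/2)} .
\]
\end{lemma}

\begin{proof}
The density of $W_T$ is at most $(2\pi)^{-d/2}$, and the $\ell_1$ ball of radius $r$ in $\R^d$ has volume $(2r)^d/d!$. So, for $a>0$,
\[
\E\big[(a-\|W_T\|_1)_+^{j-1}\big]\leq\Big(\frac2\pi\Big)^{\frac d2}\int_0^a(a-r)^{j-1}\frac{r^{d-1}}{(d-1)!}\,\mathrm dr
=\Big(\frac2\pi\Big)^{\frac d2}\frac{(j-1)!}{(d+j-1)!}\,a^{d+j-1}.
\]
Take $a=C\|W_S\|_1\leq C\sqrt s\,\|W_S\|$ and use $\E\chi_s^q=2^{q/2}\,\Gamma(\frac{s+q}2)/\Gamma(\frac s2)$.
\end{proof}

\end{document}
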